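\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Note}[Theorem]{Remark}
\numberwithin{equation}{section}
\addtocounter{section}{-1}
\newcommand{\alg}{\mathop{\mathrm{alg}}\nolimits}
\def\pr{\noindent{\it Proof. }}
\def\ep{\hfill$\blacksquare$\medskip}

\begin{document}
\centerline{\Large\bf Bernstein monsters and the strong form}
\vspace*{0.3cm}
\centerline{\Large\bf of the Kurosh problem}
\vspace*{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
{\small
Piontkovski and Zitan found infinite-dimensional $n$-generated Bernstein algebras that are algebraic of degree $d$, for all $n\ge2$ and $d\ge3$. We show that, unless $(n,d)=(2,3)$, such an algebra can be chosen to be a monster: its only infinite-dimensional finitely generated subalgebras are itself and its barideal, and all its nonzero ideals contain one ideal of codimension $n+1$. The construction also works for $d=\infty$, where it gives finitely generated locally train algebras that are not train. The pair $(2,3)$ is a true exception: there every algebra is Noetherian, residually finite-dimensional and of at most linear growth.

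We also prove that the generalized Jacobian conjecture for quadratic mappings, known for Bernstein algebras, is equivalent to its special case for Bernstein algebras of order two. We do not settle it, but we show that it cannot hold with an exponential bound.}

\bigskip
\noindent\emph{AMS Classification}: 17D92, 14R15.

\noindent\emph{Keywords}: Bernstein algebra; Engel algebra; Growth; Jacobian problem; Kurosh problem; Train algebra.

\section{Introduction}

Let $K$ be an infinite field of characteristic different from $2$ and $3$. A Bernstein algebra is a commutative $K$-algebra $A$ with a nonzero homomorphism $\omega:A\to K$ such that $(x^2)^2=\omega(x)^2x^2$ for all $x$. This identity models a population that is stationary from the second generation on, see \cite{Ly}. The ideal $N=\ker\omega$ is the barideal. The algebra $A$ is {\it algebraic} if the subalgebra $\alg(x)$ generated by any element $x$ is finite-dimensional. Its {\it degree} is then $\deg A=\sup_x\dim\alg(x)$, which may be infinite.

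Infinite-dimensional Bernstein algebras were studied by Boudi and Zitan \cite{BZ,Z}, who related their finiteness properties to those of a module over a free associative algebra. Piontkovski and Zitan \cite{PZ} then considered three problems on algebraic Bernstein algebras. We take these up in turn.

{\em The Kurosh problem.} By \cite[Theorem 0.4]{PZ}, a finitely generated Bernstein algebra of degree at most $2$ is finite-dimensional, whereas for $n\ge2$ and $3\le d<\infty$ there are infinite-dimensional $n$-generated ones of degree $d$. The threshold is thus known, and the next question is how strongly finiteness can fail beyond it. For associative algebras, Golod \cite{Go} made all subalgebras with fewer generators finite-dimensional. We ask for more. Borrowing a word from the Tarski monsters of group theory, we call an infinite-dimensional finitely generated Bernstein algebra $A$ a {\it monster} if
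\begin{itemize}
\item[(M1)] every finitely generated subalgebra other than $A$ and $N$ is finite-dimensional;
\item[(M2)] every nonzero ideal contains the Lyubich ideal $L(A)$.
\end{itemize}
The ideal $L(A)$, recalled in Section~\ref{sec:prelim}, has finite codimension. So a monster satisfies both chain conditions on ideals, and its proper quotients are finite-dimensional. Condition (M1) cannot be improved. Indeed, $N$ is always finitely generated by a theorem of Krapivin (see \cite[Section 3]{Z}), and every subspace of $L(A)$ is a subalgebra.

\begin{Theorem}[Theorem~\ref{th:monster}]\label{th:A}
Let $n\ge2$ and $3\le d\le\infty$, with $(n,d)\ne(2,3)$. There exists an $n$-generated algebraic monster of degree $d$, all of whose $(n-1)$-generated subalgebras are finite-dimensional. For $d<\infty$, it is a train algebra of rank $d+1$, the dimensions of these subalgebras are bounded, and its growth can be chosen linear or exponential.
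\end{Theorem}

This range is exact. In the next statement, note that $\dim A/A^2\le n$ whenever $A$ is $n$-generated.

\begin{Theorem}[Theorem~\ref{th:tame}]\label{th:B}
Let $A$ be a finitely generated algebraic Bernstein algebra of degree $d$, and put $m=\dim A/A^2$.

(a) If $d\le2$ or $m\le1$, then $A$ is finite-dimensional.

(b) If $d=3$ and $m=2$, then $A$ is Noetherian, residually finite-dimensional and of at most linear growth. If it is Artinian, it is finite-dimensional.

Hence an $n$-generated algebraic monster of degree $d$ exists if and only if $n\ge2$, $d\ge3$ and $(n,d)\ne(2,3)$.
\end{Theorem}

The case $d\le2$ of (a) is from \cite{PZ}, and the case $m\le1$ is a slight extension of \cite[Proposition 7.2]{PZ}. The new part is (b).

{\em The Burnside-type problem.} It is asked in \cite{PZ} whether a finitely generated locally train Bernstein algebra must be train. The finitely generated counter-examples given there are themselves train, so they do not decide the question in this form. The case $d=\infty$ of Theorem~\ref{th:A} gives a negative answer, already for two generators (Corollary~\ref{cor:burnside}).

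{\em The Jacobian problem.} The generalized Jacobian conjecture for quadratic mappings \cite{BBRY} states that every commutative Engel algebra is weakly nilpotent. It is recorded as open in \cite{Do}, and its converse is proved in \cite{Pi}. The recent counter-example of Alp\"oge to the classical Jacobian conjecture (see \cite{Ga}) is not quadratic and does not decide it. By \cite[Theorem 0.5]{PZ}, the conjecture holds for subalgebras of Bernstein algebras. We have not been able to prove or disprove it in general. We show that the next case is already the general one, and we give a lower bound.

\begin{Theorem}[Theorems~\ref{th:order2} and~\ref{th:super}]\label{th:C}
(a) The generalized Jacobian conjecture for quadratic mappings is equivalent to its special case for barideals of Bernstein algebras of order two.

(b) For each $p\ge3$, there is a polynomial automorphism $F=\mathrm{Id}-H$ of an affine space, with $H$ quadratic homogeneous, such that
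$$(JH)^p=0\qquad\mbox{and}\qquad\deg F^{-1}\ge\tfrac12\,(p+1)!!\,.$$
\end{Theorem}

Here $k!!=k(k-2)(k-4)\cdots$, so no bound of the form $c^{\,p}$ is possible. For comparison, Johnston \cite{Jo} proved $\deg F^{-1}\le2^{p-1}$ when $JH$ is strongly nilpotent of index $p$. The same bound had been conjectured by Dru\.zkowski and Rusek for nilpotent $JH$. It fails for $p=3$, where the exact bound is $6$ by Singer \cite{Si} and \cite[Example 7.4.15]{E}; see the account in \cite{Jo}. We know of no earlier superexponential lower bound.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:low} treats low degrees, Section~\ref{sec:kurosh} constructs the monsters, and Section~\ref{sec:jac} proves Theorem~\ref{th:C}.

\section{Preliminaries}\label{sec:prelim}

The following standard facts can be found in \cite{Ly} and \cite[Sections 1 and 2]{PZ}. A Bernstein algebra $A$ has an idempotent $e$ with $\omega(e)=1$, and a Peirce decomposition $A=Ke\oplus U\oplus V$, where $e$ acts on $U$ as $\frac12$ and on $V$ as $0$. One has $N=U\oplus V$, $U^2\subseteq V$ and $A^2=Ke\oplus U\oplus U^2$. The {\it Lyubich ideal} $L=L(A)=\{u\in U\mid uU=0\}$ satisfies
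$$L(U\oplus U^2)=0,\qquad V^2\subseteq L,$$
and $A/L$ is a Bernstein Jordan algebra. By a theorem of Suazo, reproved in \cite[Section 7]{PZ}, finitely generated Bernstein Jordan algebras are finite-dimensional. The subalgebra $\alg(x)$ is spanned by the principal powers $x^1=x$, $x^{k+1}=xx^k$.

The algebra $A$ is {\it train} if it satisfies an identity
$$x^r+\gamma_1\omega(x)x^{r-1}+\dots+\gamma_{r-1}\omega(x)^{r-1}x=0$$
with $\gamma_i\in K$. The least such $r$ is its {\it rank}, and $\deg A\le r-1$. It is {\it locally train} if $\alg(x)$ is train whenever $\omega(x)\ne0$.

If $S$ is a finite-dimensional generating subspace of $A$, let $\gamma(k)$ be the dimension of the span of all products of at most $k$ elements of $S$. The growth is {\it at most linear} if $\gamma(k)=O(k)$, and {\it exponential} if $\gamma(k)\ge c^k$ for some $c>1$ and all large $k$. Neither property depends on $S$. We call $A$ {\it residually finite-dimensional} if its ideals of finite codimension intersect in zero.

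For $v\in V$, write $l_v$ for the multiplication by $v$ on $L$. Then
\begin{equation}\label{eq:action}
(\alpha e+u+v)\,w=\tfrac{\alpha}{2}\,w+l_vw\qquad(u\in U,\ v\in V,\ w\in L).
\end{equation}
Let $R$ be the unital algebra of operators generated by the $l_v$, and let $R_k$ be the span of the products of at most $k$ of them. By (\ref{eq:action}), the ideals of $A$ contained in $L$ are the $R$-submodules of $L$. As $l_v=0$ for $v\in U^2$, the algebra $R$ is generated by $\dim V/U^2=\dim A/A^2$ operators. The first part of the next lemma is due to Boudi and Zitan \cite{BZ}.

\begin{Lemma}\label{lem:fg}
If $A$ is finitely generated, then $A/L$ is finite-dimensional and $L$ is a finitely generated $R$-module. Moreover, $\gamma(k)=O(\dim R_k)$ for a suitable generating subspace.
\end{Lemma}

\pr By Suazo's theorem, $L$ has a finite-dimensional complement $E$ in $A$. Choose a finite-dimensional $L_0\subseteq L$ such that $S=E+L_0$ generates $A$ and contains $E^2$. Since $L^2=0$, formula (\ref{eq:action}) gives
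$$(E+R_iL_0)(E+R_jL_0)\subseteq E+R_{\max(i,j)+1}L_0 .$$
By induction, every product of $k$ elements of $S$ lies in $E+R_kL_0$. This bounds $\gamma(k)$ and shows that $L=RL_0$. \ep

\begin{Lemma}\label{lem:cube}
Let $x=e+u+v$ with $u\in L$ and $v\in V$. Then $x^2\in e+L$, and
$$z:=x^3-x^2=2l_v^2u+v^3-\tfrac12v^2$$
belongs to $L$. Moreover, $K[l_v]z\subseteq\alg(x)$.
\end{Lemma}

\pr We have $x^2=e+u+2l_vu+v^2$, and therefore
$$x^3=e+u+2l_vu+2l_v^2u+\tfrac12v^2+v^3 .$$
The last assertion holds because $l_vw=xw-\frac12w$ for $w\in L$. \ep

\section{Finitely generated algebras of low degree}\label{sec:low}

We first translate the condition $\deg A\le3$ into an identity for operators.

\begin{Lemma}\label{lem:lambda}
Let $A$ be a finitely generated Bernstein algebra of degree at most $3$. There is a linear form $\lambda$ on $V$ such that $l_v^3=\lambda(v)\,l_v^2$ for all $v\in V$.
\end{Lemma}

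\pr Fix $v\ne0$, and let $x$ and $z$ be as in Lemma~\ref{lem:cube}. The elements $x$ and $x^2$ are linearly independent modulo $L$, so $\dim(\alg(x)\cap L)\le1$. Hence $z$ is zero or an eigenvector of $l_v$. As $u$ runs over $L$, the element $z$ runs over the affine subspace $Z=v^3-\frac12v^2+l_v^2L$. Two nonzero elements of $Z$ cannot have different eigenvalues, since their midpoint would be a nonzero element of $Z$ that is not an eigenvector. So $l_v$ acts as a scalar $\mu(v)$ on the span of $Z$, which contains $l_v^2L$. Thus $l_v^3=\mu(v)l_v^2$.

If all $l_v^2$ vanish, take $\lambda=0$. Otherwise, choose $w\in L$ and a linear form $\varphi$ on $L$ such that, among the forms $g_k(v)=\varphi(l_v^{k+2}w)$, the quadratic form $g_0$ is nonzero. These are polynomials on $V$, which is finite-dimensional by Lemma~\ref{lem:fg}. From $g_k(v)=\mu(v)^kg_0(v)$ we get $g_1^k=g_0^{k-1}g_k$ for all $k\ge1$. By unique factorization, $g_0$ divides $g_1$. The linear form $\lambda=g_1/g_0$ satisfies the required identity wherever $g_0(v)\ne0$, hence everywhere, since $K$ is infinite. \ep

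The central element in the next lemma is of the kind known for Clifford algebras of binary cubics; see Haile \cite{Ha}, and Chapman and Kuo \cite{CK}. The leading words used in the proof are those of \cite[Section 7]{PZ}.

\begin{Lemma}\label{lem:center}
Suppose in addition that $\dim A/A^2=2$. Then $\dim R_k\le9(k+1)$, and $R$ is a finitely generated $K[\delta]$-module for some central element $\delta\in R$.
\end{Lemma}

\pr Choose a basis $v_1,v_2$ of a complement of $U^2$ in $V$ with $\lambda(v_2)=0$. Write $\lambda(v_1)=3\varepsilon$, and put
$$a=l_{v_1}-\varepsilon,\qquad b=l_{v_2},\qquad c=3\varepsilon^2,\qquad c'=2\varepsilon^3.$$
For $v=v_1+tv_2$, Lemma~\ref{lem:lambda} reads $(a+tb)^3=c(a+tb)+c'$. Comparing powers of $t$, we obtain
$$a^3=ca+c',\quad a^2b+aba+ba^2=cb,\quad ab^2+bab+b^2a=0,\quad b^3=0 .$$
These relations express $a^3$, $a^2b$, $ab^2$ and $b^3$ through words that are smaller in the degree-lexicographic order with $a>b$. So $R_k$ is spanned by the words of length at most $k$ that avoid these four subwords. Every such word has the form
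\begin{equation}\label{eq:normal}
b^i(ab)^ja^h,\qquad 0\le i,h\le2,\quad j\ge0,
\end{equation}
which proves the first assertion.

Applying the second relation twice gives $a^2b^2=baba-abab+b^2a^2$. We may therefore define
$$\delta=abab-b^2a^2+cb^2=baba-a^2b^2+cb^2 .$$
Use the first expression to compute $\delta a$ and $b\delta$, and the second to compute $a\delta$ and $\delta b$. The result is
$$\delta a=ababa-c'b^2=a\delta,\qquad b\delta=babab=\delta b .$$
So $\delta$ is central and $(ab)^3=\delta\,ab$. Hence the words (\ref{eq:normal}) with $j\le2$ span $R$ over $K[\delta]$. \ep

\begin{Theorem}\label{th:tame}
Let $A$ be a finitely generated algebraic Bernstein algebra of degree $d$, and put $m=\dim A/A^2$.

(a) If $d\le2$ or $m\le1$, then $A$ is finite-dimensional.

(b) If $d=3$ and $m=2$, then $A$ is Noetherian, residually finite-dimensional and of at most linear growth. If it is Artinian, it is finite-dimensional. In particular, $A$ is not a monster.
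\end{Theorem}

\pr (a) For $d\le2$, this is \cite[Theorem 0.4]{PZ}. If $m\le1$, then $R=K[l_v]$ for some $v\in V$. For $u\in L$, Lemma~\ref{lem:cube} gives
$$K[l_v]\,l_v^2u\subseteq\alg(e+u+v)+\alg(e+v).$$
So $Ru$ is finite-dimensional, and Lemma~\ref{lem:fg} concludes.

(b) By Lemmas~\ref{lem:fg} and~\ref{lem:center}, the growth is at most linear and $L$ is a finitely generated $K[\delta]$-module. The intersections with $L$ of an ascending chain of ideals therefore stabilize. As $A/L$ is finite-dimensional, $A$ is Noetherian.

For each nonzero $g\in K[X]$, the subspace $g(\delta)L$ is an $R$-submodule, hence an ideal of $A$, and it has finite codimension. These ideals intersect in zero, by the structure theorem for finitely generated $K[X]$-modules. So $A$ is residually finite-dimensional. If $A$ is Artinian, some finite intersection of them is already zero, and $A$ is finite-dimensional. Finally, a monster is Artinian and infinite-dimensional. \ep

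\section{The Kurosh problem}\label{sec:kurosh}

We pass from modules to algebras as in \cite{BZ,PZ}. Given vector spaces $V$ and $M$ and a linear map $v\mapsto l_v$ from $V$ to $\mathrm{End}(M)$, let $A(M)=Ke\oplus M\oplus V$ be the commutative algebra with
$$e^2=e,\qquad eu=\tfrac12u,\qquad vu=l_vu\qquad(u\in M,\ v\in V),$$
and $eV=M^2=V^2=0$. Put $\omega(\alpha e+u+v)=\alpha$.

\begin{Lemma}\label{lem:AM}
The algebra $A=A(M)$ is Bernstein, with $L(A)=M$ and $A/A^2\cong V$. Suppose that every $l_v$ is locally nilpotent, and let $d\ge3$ be the least exponent with $l_v^d=0$ for all $v$, where $d=\infty$ if there is none. Then $A$ is algebraic of degree $d$ and locally train. If $d<\infty$, it is train of rank $d+1$.
\end{Lemma}

\pr For $x=\alpha e+u+v$, we have
$$x^2=\alpha^2e+\alpha u+2l_vu,\qquad x^3-\alpha x^2=2l_v^2u .$$
The first formula gives $(x^2)^2=\alpha^2x^2$. The descriptions of $L(A)$ and $A^2=Ke\oplus M$ are immediate.

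By the second formula and (\ref{eq:action}), $\alg(x)$ is spanned by $x$, $x^2$ and the $l_v^ju$ with $j\ge2$. So $A$ is algebraic of degree at most $d$. For $x=u+v$, we have $x^{j+1}=2l_v^ju$ for $j\ge1$. If $l_v^ju\ne0$, then $x,\dots,x^{j+1}$ are linearly independent, by local nilpotence. Hence $\deg A=d$.

If $d<\infty$, applying $(L_x-\frac12\omega(x))^{d-2}$ to $x^3-\omega(x)x^2$ gives $2l_v^du=0$, where $L_x$ is the multiplication by $x$. This is a train identity of degree $d+1$, and the rank cannot be smaller since $\deg A=d$. In all cases, $\alg(x)$ lies in the subalgebra $Ke\oplus K[l_v]u\oplus Kv$, on whose middle summand $l_v$ is nilpotent. That subalgebra is train by the same computation. \ep

We now build $M$ from infinitely many copies of an exterior algebra. Passing through one copy takes $n$ linearly independent operators, which will give (M1). The copies are linked so that $M$ is simple, which will give (M2).

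Let $V$ have basis $v_1,\dots,v_n$, with $n\ge2$. Write $v=\sum\alpha_jv_j$ and $l_j=l_{v_j}$. Let $g$ be one of the two functions $g(i)=i+1$ and $g(i)=2i$. For each $i\ge1$, take a copy $(\Lambda V)b_i$ of the exterior algebra, with unit $b_i$ and top element $t_i=(v_1\wedge\dots\wedge v_n)b_i$. Define
$$l_v(\xi b_i)=(v\wedge\xi)\,b_i\qquad\mbox{for }\xi\in\Lambda^hV,\ h<n .$$
It remains to define $l_vt_i$, which requires some further basis vectors. Vectors with index $i=0$ are understood to be zero.

{\it Case I: $4\le d\le\infty$.} Put $k_i=\min(i-1,d-4)$ and $t_{i,0}=t_i$. Add basis vectors $t_{i,1},\dots,t_{i,k_i}$, and set
$$l_vt_{i,h}=\alpha_1t_{i,h+1}\quad(0\le h<k_i),\qquad l_vt_{i,k_i}=\alpha_1b_{g(i)}+\alpha_2b_{i-1}.$$

{\it Case II: $d=3$ and $n\ge3$.} Add basis vectors $y_i$ and $z_i$, and set
$$l_vt_i=\alpha_1y_i+\alpha_2z_{g(i)}+\alpha_3z_{i-1},\qquad l_vy_i=\alpha_2b_{g(i)}+\alpha_3b_{i-1},\qquad l_vz_i=-\alpha_1b_i .$$

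In both cases, let $M$ be the resulting space. Its basis consists of the exterior monomials in all the copies and the added vectors.

\begin{Lemma}\label{lem:nil}
(i) Every $l_v$ is locally nilpotent, and the exponent defined in Lemma~\ref{lem:AM} equals $d$.

(ii) Let $V'$ be a proper subspace of $V$. Each element of $M$ is annihilated by all sufficiently long products of operators $l_v$ with $v\in V'$. If $d<\infty$, every such product of length $2n+d$ is zero.
\end{Lemma}

\pr (i) The operator $l_v^2$ vanishes on $(\Lambda^hV)b_i$ for $h\le n-2$, and in particular on $b_i$.

In Case I, each remaining basis vector with index $i$ is sent into the span of the $b_j$ by $l_v^h$ for some $h\le k_i+2$. So it is killed by $l_v^{k_i+4}$. On the other hand,
$$l_1^{k_i+3}\big((v_2\wedge\dots\wedge v_n)b_i\big)=v_1b_{g(i)}\ne0 .$$
The exponent is therefore $\sup_ik_i+4=d$.

In Case II, we have
$$l_v^2t_i=\alpha_1(\alpha_2b_{g(i)}+\alpha_3b_{i-1})-\alpha_1\alpha_2b_{g(i)}-\alpha_1\alpha_3b_{i-1}=0 .$$
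The operator $l_v$ sends $(\Lambda^{n-1}V)b_i$, $y_i$ and $z_i$ into the span of the $t_j$ and $b_j$. So $l_v^3=0$, while $l_1^2((v_2\wedge\dots\wedge v_n)b_i)=y_i\ne0$.

(ii) For each basis vector there is an $h$ such that every product of $h$ operators $l_v$ sends it into the span of the $b_j$. If $d<\infty$, then $h\le n+d$. Any $n$ further operators coming from $V'$ give zero, because $\Lambda^nV'=0$. \ep

\begin{Lemma}\label{lem:simple}
The space $M$ has no nonzero proper subspace invariant under all the $l_v$.
\end{Lemma}

\pr By a {\it word} we mean a product of operators $l_1,\dots,l_n$. By inspection, each $l_j$ sends a basis vector to zero or, up to sign, to a basis vector. Moreover, it never sends two different basis vectors to nonzero multiples of the same one. All words inherit these two properties.

{\it First step: any basis vector is sent to any other, up to sign, by some word.} Every basis vector leads to some $b_i$ and is reached from some $b_i$. From $b_i$ one reaches $b_{g(i)}$, and also $b_{i-1}$ if $i\ge2$. Since $g(i)>i$, the claim follows.

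{\it Second step: for any two different basis vectors, some word kills exactly one of them.} Suppose not, and apply a word that sends the first one to $\pm b_1$. We obtain a basis vector $c\ne b_1$ that is killed by exactly the same words as $b_1$. In particular,
\begin{equation}\label{eq:bottom}
l_jl_kc=0\quad\mbox{if and only if}\quad j=k .
\end{equation}
Thus $c$ is not killed by any $l_k$. This excludes the monomials of degrees $1,\dots,n-1$ and the vectors $y_i,z_i$. Condition (\ref{eq:bottom}) also excludes $t_{i,h}$ in Case I, where $l_1^2t_{i,h}\ne0$, and $t_i$ in Case II, where $l_3l_2t_i=0$. Hence $c=b_i$ for some $i\ge2$.

Let $\Delta=l_1l_2\cdots l_n$, so that $\Delta b_j=t_j$. The following word kills $b_1$ but not $b_i$, which is a contradiction:
$$l_2\Delta\ \mbox{ in Case I if }k_i=0,\qquad l_1^3\Delta\ \mbox{ in Case I if }k_i>0,\qquad l_3\Delta\ \mbox{ in Case II}.$$

{\it Third step.} In a nonzero invariant subspace, choose a nonzero element involving as few basis vectors as possible. If it involved two, a word killing exactly one of them would produce a nonzero element involving fewer. So the subspace contains a basis vector, and by the first step it is $M$. \ep

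\begin{Theorem}\label{th:monster}
Let $n\ge2$ and $3\le d\le\infty$, with $(n,d)\ne(2,3)$. Then $A=A(M)$ is an $n$-generated algebraic monster of degree $d$, and $L(A)$ has codimension $n+1$. All its $(n-1)$-generated subalgebras are finite-dimensional.

If $d<\infty$, then $A$ is train of rank $d+1$, and the dimensions of these subalgebras are bounded. Its growth is then at most linear for $g(i)=i+1$, and exponential for $g(i)=2i$.
\end{Theorem}

\pr The degree, the rank and the ideal $L(A)=M$ are given by Lemmas~\ref{lem:AM} and~\ref{lem:nil}(i). The subalgebra generated by
$$e+v_1,\quad b_1+v_2,\quad v_3,\ \dots,\ v_n$$
contains $(e+v_1)^2=e$ and $2e(b_1+v_2)=b_1$. So it contains $V$, and by Lemma~\ref{lem:simple} it is $A$.

To prove (M1), let $B$ be generated by $x_j=\beta_je+u_j+w_j$ for $1\le j\le r$, where $u_j\in M$ and $w_j\in V$. Let $V'$ be the span of the $w_j$.

Suppose that $V'\ne V$, as is always the case when $r<n$. Let $M'$ be the span of the $u_j$ and of their images under all products of the $l_{w_j}$. Then $Ke\oplus M'\oplus V'$ is a subalgebra containing $B$, and it is finite-dimensional by Lemma~\ref{lem:nil}(ii). For $d<\infty$, its dimension is bounded in terms of $r$, $n$ and $d$.

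Suppose that $V'=V$. By (\ref{eq:action}), the subspace $B\cap M$ is invariant under all the $l_v$, so it is $0$ or $M$. If it is $0$, then $\dim B\le n+1$. If it is $M$ and all $\beta_j$ vanish, then $B=M\oplus V=N$. If it is $M$ and some $\beta_j\ne0$, then $x_j^2\in\beta_j^2e+M$ shows that $e\in B$, whence $B=A$.

To prove (M2), let $I$ be an ideal containing $x=\beta e+u+v\ne0$. If $x\notin M$, then $xb_1=\frac\beta2b_1+l_vb_1$ is a nonzero element of $I\cap M$. So $I\cap M\ne0$ in any case, and $M\subseteq I$ by Lemma~\ref{lem:simple}.

Finally, let $d<\infty$ and $S=Ke+Kb_1+V$. The span of the products of at most $k$ elements of $S$ lies between $R_{k-1}b_1$ and $Ke+R_kb_1+V$. If $g(i)=i+1$, each $l_v$ raises the index $i$ by at most one, and the number of basis vectors with a given index is bounded. So the growth is at most linear. If $g(i)=2i$, every $i\le2^k$ is reached from $1$ in at most $2k$ moves $i\mapsto2i$ or $i\mapsto i-1$. Each move is performed on the $b_i$ by a word of length at most $n+d$. Hence $\dim R_{2k(n+d)}b_1\ge2^k$. \ep

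Together with Theorem~\ref{th:tame}, this proves Theorems~\ref{th:A} and~\ref{th:B}. Taking $d=\infty$ in Theorem~\ref{th:monster} and using Lemma~\ref{lem:AM}, we also solve the Burnside-type problem.

\begin{Corollary}\label{cor:burnside}
For each $n\ge2$, there is an $n$-generated Bernstein algebra that is locally train but not train. It can be chosen to be a monster.
\end{Corollary}

\begin{Note}{\rm
Infinite-dimensional algebras do occur in Theorem~\ref{th:tame}(b). For instance, take $n=2$ and glue the copies of $\Lambda V$ by $t_i=b_{i+1}$. Then $l_v^3=0$ for all $v$, and $A(M)$ has degree $3$ and is generated by $e+v_1$ and $b_1+v_2$.}
\end{Note}

\begin{Note}{\rm
Zitan \cite[Section 4]{Z} proved that a Noetherian Bernstein algebra is finite-dimensional if its barideal is locally nilpotent, in particular if the barideal satisfies $x^3=0$. For $d=3$ and $n\ge3$, the barideal of our monster satisfies $x^4=0$. So his theorem fails at the next nil-index, even under both chain conditions.}
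\end{Note}

\section{Nilpotency and the Jacobian problem}\label{sec:jac}

Let $C$ be a commutative algebra, with multiplication operators $L_x$. It is {\it Engel} if, for some $p$, we have $L_x^p=0$ for all $x\in C$. Define
$$T_1(a)=a,\qquad T_q(a)=\sum_{i+j=q}T_i(a)T_j(a)\quad(q\ge2).$$
Then $X=\sum_{q\ge1}T_q(a)\varepsilon^q$ is the unique power series without constant term such that
\begin{equation}\label{eq:inverse}
X-X^2=\varepsilon a .
\end{equation}
Let $\tau(C)$ be the supremum of those $q$ for which $T_q$ is not identically zero. The algebra is {\it weakly nilpotent}, or Yagzhev, if $\tau(C)<\infty$.

If $C$ is finite-dimensional and $H(x)=x^2$, then $JH=2L_x$, and the $T_q$ are the homogeneous components of the formal inverse of $\mathrm{Id}-H$. In the barideal of a Bernstein algebra, $T_q(x)=2^{q-2}x^q$ for $q\ge2$ by \cite[Section 8]{PZ}. There the identity $L_x^p=0$ gives $\tau\le p$.

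A {\it Bernstein algebra of order two} is a commutative algebra with a nonzero homomorphism $\omega$ to $K$ such that $((x^2)^2)^2=\omega(x)^4(x^2)^2$. It describes a population that needs one more generation to become stationary.

\begin{Theorem}\label{th:order2}
Let $C$ be a commutative algebra satisfying $L_x^p=0$. There is a Bernstein algebra of order two whose barideal $N$ satisfies $L_x^{2p+1}=0$ and $\tau(N)\ge2\tau(C)-1$. Consequently, if all Engel barideals of such algebras are weakly nilpotent, then so are all commutative Engel algebras.
\end{Theorem}

\pr Denote the product of $C$ by $*$, and let $c\mapsto c'$ be a linear isomorphism of $C$ onto a copy $C'$. On $Ke\oplus Kt\oplus C\oplus C'$, define a commutative product by
$$e^2=e,\qquad ec'=\tfrac12c',\qquad tc'=c,\qquad c_1c_2=(c_1*c_2)',$$
with all other products zero. Let $\omega$ be the coefficient of $e$. For $x=\alpha e+\beta t+y+z'$, we have
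$$x^2=\alpha^2e+2\beta z+(\alpha z+y*y)' .$$
This has no $t$-component, so the same formula gives $(x^2)^2=\alpha^4e+w'$ for some $w\in C$. Squaring once more gives $\alpha^4(x^2)^2$, as required.

Now let $\alpha=0$. The operator $L_x$ maps $N=Kt\oplus C\oplus C'$ into $C\oplus C'$, where it acts by $c\mapsto(y*c)'$ and $c'\mapsto\beta c$. So $L_x^2$ acts on both $C$ and $C'$ as the $*$-multiplication by $\beta y$. Hence $L_x^{2p+1}=0$ on $N$.

Finally, solve (\ref{eq:inverse}) in $N$ for $a=\frac12t+c$. Writing $X=\frac\varepsilon2t+Y+Z'$, we get $Z=Y*Y$ and $Y-\varepsilon\,Y*Y=\varepsilon c$. Thus $\varepsilon Y$ solves (\ref{eq:inverse}) in $C$ with right-hand side $\varepsilon^2c$. It follows that the $C$-component of $T_{2q-1}(a)$ is the element $T_q(c)$ computed in $C$. \ep

We turn to the lower bound. A {\it triangular system} consists of variables $x_1,\dots,x_s$ and quadratic forms $H_{x_i}\in K[x_1,\dots,x_{i-1}]$. Put $a_{x_i}=x_i-H_{x_i}$. Then $x\mapsto a$ is a polynomial automorphism $F=\mathrm{Id}-H$, and the differentials satisfy
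$$dx=\sum_{k\ge0}(JH)^k\,da ,$$
where the sum is finite. Define the {\it height} of $x_i$ as the largest degree, in $x_1,\dots,x_s$, of a coefficient of $dx_i$ in the basis $da_{x_1},\dots,da_{x_s}$. The entries of $(JH)^k$ are homogeneous of degree $k$. Therefore $(JH)^p=0$ if and only if all heights are at most $p-1$. Appending new variables does not change the old heights.

Squaring a variable may raise the height by one. The next lemma produces an arbitrary power at the price of only two. The idea is borrowed from the familiar adjoint formula for a functional of the solution of a linear system, in which first-order errors cancel.

\begin{Lemma}\label{lem:power}
Let $x$ be a variable of height at most $h$ in a triangular system, and let $k\ge4$. Put $r_1=x$, and append variables $r_2,\dots,r_{k-1},w,y$ with
$$H_{r_j}=xr_{j-1},\qquad H_w=\sum_{j=1}^{k-2}r_jr_{k-1-j},\qquad H_y=\sum_{j=1}^{k-1}r_jr_{k-j}-xw .$$
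Then all the new variables have height at most $h+k-2$, and $y$ has height at most $h+2$. If all the new coordinates $a_{r_j},a_w,a_y$ vanish, then $y=x^k$.
\end{Lemma}

\pr For $2\le j\le k-1$, we have
\begin{equation}\label{eq:chain}
dr_j-x\,dr_{j-1}=da_{r_j}+r_{j-1}\,dx .
\end{equation}
By induction, $r_j$ has height at most $h+j-1$. After a shift of the index,
$$dw=da_w+2\sum_{j=2}^{k-1}r_{k-j}\,dr_{j-1},$$
so $w$ has height at most $h+k-2$. Substituting this into $dy$, we find
$$dy=da_y-x\,da_w+(2r_{k-1}-w)\,dx+2\sum_{j=2}^{k-1}r_{k-j}\,(dr_j-x\,dr_{j-1}).$$
By (\ref{eq:chain}), this is a combination of $da_y$, $da_w$, the $da_{r_j}$ and $dx$, with coefficients of degree at most two. Hence $y$ has height at most $h+2\le h+k-2$.

If the new $a$-coordinates vanish, then $r_j=x^j$ and $w=(k-2)x^{k-1}$. So $y=(k-1)x^k-(k-2)x^k=x^k$. \ep

\begin{Theorem}\label{th:super}
For each $p\ge3$, there is a triangular system with $(JH)^p=0$ and $\deg F^{-1}\ge\frac12(p+1)!!$. Equivalently, the finite-dimensional commutative algebra $C$ defined by $x^2=H(x)$ satisfies $L_x^p=0$ and $\tau(C)\ge\frac12(p+1)!!$.
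\end{Theorem}

\pr Start with a single variable $x_1$ and $H_{x_1}=0$, so that $x_1$ has height $0$. Apply Lemma~\ref{lem:power} successively with
$$(h,k)=(0,p+1),\ (2,p-1),\ (4,p-3),\ \dots$$
as long as $k\ge4$, each time to the variable $y$ just obtained. Since $h+k-2=p-1$ at every step, all heights are at most $p-1$.

Now evaluate $F^{-1}$ at the point with $a_{x_1}=\varepsilon$ and all other coordinates zero. The last variable $y$ takes the value $\varepsilon^D$, where $D$ is the product of the values of $k$ used. If $p$ is odd, the last value is $k=4$, and $D=\frac12(p+1)!!$.

If $p$ is even, the last value is $k=5$, so $D=\frac13(p+1)!!$ and $y$ has height at most $p-2$. Append one more variable $z$ with $H_z=y^2$. It has height at most $p-1$ and takes the value $\varepsilon^{2D}$, and $2D\ge\frac12(p+1)!!$. \ep

\begin{Note}{\rm
By Theorems~\ref{th:order2} and~\ref{th:super}, the linear bound $\tau\le p$ for Bernstein algebras has no analogue, not even an exponential one, for Bernstein algebras of order two. The construction does not refute the conjecture, because each application of Lemma~\ref{lem:power} still raises the height. Whether $\tau$ is bounded by any function of $p$ remains open.}
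\end{Note}

\begin{thebibliography}{99}

\bibitem{BBRY} A. Belov, L. Bokut, L. Rowen, J.-T. Yu, {\it The Jacobian Conjecture, together with Specht and Burnside-type problems}, arXiv:1308.0674.

\bibitem{BZ} N. Boudi, F. Zitan, {\it On Bernstein algebras satisfying chain conditions}, Comm. Algebra 35 (2007).

\bibitem{CK} A. Chapman, J.-M. Kuo, {\it On the generalized Clifford algebra of a monic polynomial}, arXiv:1406.1981.

\bibitem{Do} V. Dotsenko, {\it Nilpotence, weak nilpotence, and the nil property in the nonassociative world: computations and conjectures}, arXiv:2306.11362.

\bibitem{E} A. van den Essen, {\it Polynomial Automorphisms and the Jacobian Conjecture}, Progress in Mathematics 190, Birkh\"auser, 2000.

\bibitem{Ga} S. Gao, {\it Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222.

\bibitem{Go} E. S. Golod, {\it Some problems of Burnside type}, Proceedings of the International Congress of Mathematicians, Moscow, 1966.

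\bibitem{Ha} D. Haile, {\it On the Clifford algebra of a binary cubic form}, Amer. J. Math. 106 (1984).

\bibitem{Jo} S. G. G. Johnston, {\it A degree bound for strongly nilpotent polynomial automorphisms}, arXiv:2110.12462.

\bibitem{Ly} Yu. I. Lyubich, {\it Mathematical Structures in Population Genetics}, Springer, 1992.

\bibitem{Pi} D. Piontkovski, {\it Multilinear nilalgebras and the Jacobian theorem}, arXiv:2510.02195.

\bibitem{PZ} D. Piontkovski, F. Zitan, {\it Bernstein algebras that are algebraic and the Kurosh problem}, arXiv:2204.01129.

\bibitem{Si} D. Singer, {\it On Catalan trees and the Jacobian conjecture}, Electron. J. Combin. 8 (2001).

\bibitem{Z} F. Zitan, {\it On Bernstein algebras satisfying chain conditions II}, arXiv:1812.09981.

\end{thebibliography}
\end{document}
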